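\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calh}{\mathcal H}
\newcommand{\nh}[1]{\left\|#1\right\|_{\calh}}
\newcommand{\ninf}[1]{\left\|#1\right\|_{\infty}}
\newcommand{\lmin}{\lambda_{\min}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{span}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Escaping the native space of analytic kernels\\ by target-data-dependent greedy interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kernel interpolation is commonly used with analytic kernels such as the Gaussian, whose native spaces miss even most analytic functions. The convergence theory of the $f$-greedy algorithm, which places each new point where the error is largest, has been developed for targets inside the native space.

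In this paper we remove this restriction for a class of analytic kernels, in every dimension and on arbitrary bounded sets. The smallest error among the first $n$ iterates is bounded by a $K$-functional between the uniform norm and the native norm, up to a factor that is negligible on the exponential scale. For the Gaussian this gives convergence for every analytic function at the exponential rate of best polynomial approximation. Thus the algorithm, stopped at a tolerance, does not suffer from the Runge phenomenon. We also obtain convergence for a range of Gevrey classes and, with a scaled kernel, for Sobolev functions of every order above $d/2$.

The key step is a lower bound for the smallest eigenvalue of the kernel matrix at the greedy points. It follows from an estimate for triangular systems that is sharp up to logarithms in the exponent.
\end{abstract}

\section{Interpolation and the $f$-greedy algorithm}

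We consider kernels $k(x,y)=\int_{\R^d}e^{i\omega\cdot(x-y)}\rho(\omega)\,d\omega$, where $\rho$ is an even probability density. We assume throughout that there are $a,c_0>0$, $b\geq0$ and $p\geq1$ with
\begin{equation}\label{eq:ass}
\rho(\omega)\geq c_0(1+|\omega|)^{-b}e^{-a|\omega|^p}\;\;\text{for all }\omega,\qquad
\int_{\R^d}\rho(\omega)(1+|\omega|)^{-b}e^{a|\omega|^p}\,d\omega<\infty .
\end{equation}
This covers the Gaussians $e^{-\alpha|x-y|^2}$ (with $p=2$) and the inverse multiquadrics $(1+\alpha|x-y|^2)^{-\beta}$ (with $p=1$), for all $\alpha,\beta>0$. The native space $\calh$ of $k$ on $\R^d$ consists of the real functions
\begin{equation}\label{eq:native}
q(x)=\int e^{i\omega\cdot x}\varphi(\omega)\rho(\omega)\,d\omega,\qquad \nh{q}^2=\int|\varphi|^2\rho<\infty .
\end{equation}
We refer to \cite{Wendland} for the background.

For a finite set $X$ let $A_X\coloneqq(k(x,y))_{x,y\in X}$, let $f_X$ be the vector of the values of $f$ on $X$, and let $I_Xf\in\Sp\{k(\cdot,x):x\in X\}$ be the interpolant. We will use that, for any $f$ and any $q\in\calh$,
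\begin{equation}\label{eq:basic}
\nh{I_Xf}^2=f_X^TA_X^{-1}f_X,\qquad \nh{I_Xq}\leq\nh{q},\qquad q_Xq_X^T\preceq\nh{q}^2A_X,
\end{equation}
where $\preceq$ is the order of positive semidefinite matrices.

Let $\Omega\subset\R^d$ be any bounded set, possibly finite, let $\ninf{\cdot}$ be the supremum norm on $\Omega$, and let $f:\Omega\to\R$ be bounded. The weak $f$-greedy algorithm with parameter $\gamma\in(0,1]$ starts from $X_0\coloneqq\emptyset$ and sets $X_{i+1}\coloneqq X_i\cup\{x_{i+1}\}$, where $x_{i+1}\in\Omega$ satisfies
\begin{equation}\label{eq:greedy}
|r_i(x_{i+1})|\geq\gamma\ninf{r_i},\qquad r_i\coloneqq f-I_{X_i}f .
\end{equation}
It stops if $r_i=0$, and $\gamma=1$ is allowed when the suprema are attained. The errors need not be monotone, so as usual we estimate
\[
e_n(f)\coloneqq\min_{0\leq i\leq n}\ninf{r_i}.
\]
Thus $e_n(f)\leq\varepsilon$ means that the algorithm, run with tolerance $\varepsilon$, stops with at most $n$ points.

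The algorithm goes back to \cite{SchWen}. Wenzel, Santin and Haasdonk \cite{WSH23} proved algebraic and exponential rates for it. In \cite{SWH} the same authors used the entropy estimate of \cite{LiSiegel} to obtain the rate $n^{-\tau/d}$ for kernels of Sobolev order $\tau$, and compared it with best linear and nonlinear approximation. Recent extensions treat general functionals \cite{HSWW} and multiscale schemes \cite{AIMW}. All these estimates require a target in the native space. For Sobolev kernels this is a mild requirement. For the Gaussian it is severe, since all elements of $\calh$ are entire: a function as simple as $1/(1+25x^2)$ is excluded.

Results that escape the native space rely on a control of the points. For Sobolev kernels one uses quasi-uniform sets \cite{NWW}, and for scaled Gaussians one may use grids \cite{HMNW}. With a fixed analytic kernel even equally spaced points can fail, because Gaussian interpolation exhibits the Runge phenomenon \cite{PlatteDriscoll,Platte}. In one dimension arbitrary points work if the target is analytic in a sufficiently large complex domain \cite{Yarotsky}, but this excludes nearby singularities. The $f$-greedy points, on the other hand, come with no geometric guarantee. The stability estimates of \cite{WSH21} are obtained by modifying the selection rule.

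In this paper we show that no modification is needed. Let $d_n(\Omega)$ be the Kolmogorov $n$-width of the unit ball of $\calh$ in the norm $\ninf{\cdot}$. We prove (Theorem~\ref{thm:main} and Corollary~\ref{cor:K}) that, as $t\to0$,
\begin{equation}\label{eq:intro}
e_{n+o(n)}(f)\leq t^{-o(1)}\inf_{g\in\calh}\big(\ninf{f-g}+t\nh{g}\big)\qquad\text{whenever }d_n(\Omega)\leq t,
\end{equation}
uniformly over all bounded $f$. For the Gaussian, and $\Omega$ with non-empty interior, this yields (Corollary~\ref{cor:gauss})
\begin{equation}\label{eq:intro2}
\limsup_{n\to\infty}\ e_n(f)^{1/(d!\,n)^{1/d}}\leq\limsup_{m\to\infty}\ E_m(f)^{1/m},
\end{equation}
where $E_m(f)$ is the error of best uniform approximation on $\Omega$ by polynomials of total degree at most $m$. These polynomials form a space of dimension about $m^d/d!$, so the two sides compare equal numbers of terms. To our knowledge, even the convergence $e_n(f)\to0$ for all analytic $f$ was not known, in any dimension.

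The proof uses that the normalized residuals form a unit triangular matrix with bounded entries. Such a matrix can have a very small singular value, but it cannot have many, since its determinant is one. We show that, for kernels satisfying \eqref{eq:ass}, a single very small eigenvalue of $A_X$ would produce many.

Section~\ref{sec:det} proves a determinant inequality for Gaussian matrices. Section~\ref{sec:conv} introduces triangular sets (Section~\ref{sec:tri}), proves their stability (Section~\ref{sec:stab}), and derives the general estimate (Section~\ref{sec:K}) and explicit rates (Section~\ref{sec:rates}). Section~\ref{sec:disc} discusses optimality and the questions that remain open. Two computations are postponed to Appendix~\ref{sec:app}.

\section{A general result on determinants of Gaussian matrices}\label{sec:det}

We write $\circ$ for the entrywise product of matrices, and $G^{\circ h}$ for an entrywise power. By the Schur product theorem, $0\preceq P\preceq P'$ and $0\preceq Q\preceq Q'$ imply $P\circ Q\preceq P'\circ Q'$. Singular values $\sigma_r$ and eigenvalues $\lambda_r$ are listed in decreasing order.

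The following lemma says that if a narrow Gaussian has large numerical rank on a set, then a wider Gaussian cannot have very small numerical rank on it.

\begin{lemma}\label{lem:det}
Let $Y\subset\R^d$ be finite, let $s,\theta>0$ and $h\in\N$, and set $G\coloneqq(e^{-s|x-y|^2/2})_{x,y\in Y}$. Then
\[
\log\det\big(I+\theta^hG^{\circ h}\big)\leq h^{d+1}\log\det(I+\theta G).
\]
\end{lemma}
\begin{proof}
Let $\Pi_j$ be the orthogonal projection of $(\C^{d+1})^{\otimes j}$ onto the symmetric tensors, which form a space of dimension $D_j\coloneqq\binom{j+d}{d}$. By Schur's lemma (see e.g.\ \cite{Harrow}),
\[
\Pi_j=D_j\int(vv^*)^{\otimes j}\,dv,
\]
where $dv$ is the uniform probability measure on the unit sphere of $\C^{d+1}$. We view $(\C^{d+1})^{\otimes hj}$ as a product of $h$ copies of $(\C^{d+1})^{\otimes j}$. For an operator $M$ on $(\C^{d+1})^{\otimes j}$, let $M_l$ be $M$ acting on the $l$-th copy. Then
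\begin{equation}\label{eq:trace}
\tr(\Pi_{hj}M_l)=D_{hj}\int\langle Mv^{\otimes j},v^{\otimes j}\rangle\,dv=\frac{D_{hj}}{D_j}\tr(\Pi_jM).
\end{equation}

For $x\in Y$ set $v_x\coloneqq e^{-s|x|^2/(2j)}(1,\sqrt{s/j}\,x)\in\C^{d+1}$, and define
\[
B\coloneqq I+\theta\sum_{x\in Y}(v_xv_x^*)^{\otimes j},\qquad B'\coloneqq I+\theta^h\sum_{x\in Y}(v_xv_x^*)^{\otimes hj}.
\]
All terms in the expansion of $B^{\otimes h}$ are positive semidefinite, and those of $B'$ are among them. So $B'\preceq B^{\otimes h}$. Since the logarithm is operator monotone,
\[
\log B'\preceq\log(B^{\otimes h})=\sum_{l=1}^h(\log B)_l .
\]
Both $\log B$ and $\log B'$ vanish on the orthogonal complement of the symmetric tensors. Taking the trace against $\Pi_{hj}$ and using \eqref{eq:trace} therefore gives
\[
\log\det B'\leq h\,\frac{D_{hj}}{D_j}\log\det B.
\]
Let $G_j\coloneqq(\langle v_x,v_y\rangle^j)_{x,y\in Y}$. Then $\det B=\det(I+\theta G_j)$ and $\det B'=\det(I+\theta^hG_j^{\circ h})$. The claim follows as $j\to\infty$, because $G_j\to G$ and $D_{hj}/D_j\to h^d$.
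\end{proof}

\begin{remark}
For exact ranks, a comparison of polynomial spaces of different degrees on a finite set is proved in \cite{NieWang}. Lemma~\ref{lem:det} is a quantitative analogue. We will need that the threshold $\theta$ is raised to the power $h$ together with the kernel.
\end{remark}

\section{A convergence theory outside the native space}\label{sec:conv}

We use a large real parameter $\ell$, and set
\begin{equation}\label{eq:param}
u\coloneqq\ell^{d/(d+1)},\qquad h\coloneqq\lfloor\ell^{1/(d+1)}\rfloor,\qquad s\coloneqq\ell^{2/p-1}/h,\qquad G(x,y)\coloneqq e^{-s|x-y|^2/2}.
\end{equation}
Then $u\leq\ell/h\leq2u$ and $\ell^{-3/2}\leq s\leq\ell$. The matrix of $G$ on $X$ is denoted by $G_X$, and a unit cube is a set $z+[0,1)^d$ with $z\in\Z^d$. Unless stated otherwise, the constants and the meaning of ``large $\ell$'' depend only on $k$, $d$ and $\gamma$. Unnumbered constants may change from line to line.

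\subsection{Triangular sets}\label{sec:tri}

We call an ordered set $X=\{x_1,\dots,x_N\}\subset\R^d$ \emph{$(T,\zeta)$-triangular} if there are a lower triangular matrix $L$ and functions $q_1,\dots,q_N\in\calh$ with
\[
L_{ii}=1,\qquad|L_{ji}|\leq\gamma^{-1},\qquad\nh{q_i}\leq T,\qquad|q_i(x_j)-L_{ji}|\leq\zeta\qquad\text{for all }i,j .
\]
A subset $Y\subset X$ is again $(T,\zeta)$-triangular, with the principal submatrix $L_Y$.

Matrices of this kind appear in empirical interpolation \cite{BMNP}. Comparing their determinant with a width, as in part 3 of the next lemma, is the method of \cite{DPW}.

\begin{lemma}\label{lem:count}
Let $0\leq n<N$.
\begin{enumerate}
\item For bounded $\Omega$ we have $d_n(\Omega)\leq Ce^{-cn^{1/d}}$, where $C,c>0$ depend also on the diameter of $\Omega$.
\item Any $N\times N$ matrix $L$ as above satisfies $\sigma_{n+1}(L)\geq(N/\gamma)^{-n/(N-n)}$.
\item If $\Omega$ contains a $(T,\zeta)$-triangular set of $N$ points, then $(N/\gamma)^{-n/(N-n)}\leq N(\zeta+Td_n(\Omega))$.
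\item For large $\ell$, an $(e^\ell,e^{-u})$-triangular set has at most $C\ell^d$ points in each unit cube.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 is standard, and a proof is given in Appendix~\ref{sec:app}. Part 2 follows from $1=\det L\leq\sigma_1^n\sigma_{n+1}^{N-n}$ and $\sigma_1\leq N/\gamma$.

For part 3, approximate all $q_i$ from one space of dimension $n$. For any $d'>d_n(\Omega)$ this gives a matrix of rank at most $n$ whose entries differ from those of $L$ by at most $\zeta+Td'$. Hence $\sigma_{n+1}(L)\leq N(\zeta+Td')$, and we apply part 2.

For part 4, use part 1 to choose $n\leq C\ell^d$ such that a unit cube has $n$-width at most $e^{-2\ell}$. If the cube contained $2n$ points of the set, part 3 would give $\gamma/(2n)\leq2n(e^{-u}+e^{-\ell})$. This is false for large $\ell$.
\end{proof}

The decay of $\rho$ enters the rest of the general argument only through the following lemma. It is a comparison of spectral densities, carried out in Appendix~\ref{sec:app}.

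\begin{lemma}\label{lem:spec}
There is $C_1\geq1$ such that, for large $\ell$ and every finite $X$ with at most $\ell^{d+1}$ points in each unit cube,
\begin{align}
A_X\circ G_X&\preceq e^{C_1u}A_X+e^{-4\ell}I,\label{eq:spec1}\\
A_X\circ G_X&\preceq e^{C_1\ell}G_X^{\circ h}+e^{-4\ell}I.\label{eq:spec2}
\end{align}
\end{lemma}

\subsection{Stability of triangular sets}\label{sec:stab}

We first treat sets whose size is polynomial in $\ell$.

\begin{proposition}\label{prop:small}
There is $C_*\geq1$ such that, with
\begin{equation}\label{eq:Psi}
\Psi\coloneqq C_*\,u\,(\log\ell)^2,
\end{equation}
the following holds for large $\ell$. Every $(e^\ell,e^{-\Psi})$-triangular set $X$ of $N\leq\ell^{3d+1}$ points satisfies $\lmin(A_X)\geq e^{-2\ell-2\Psi}$.
\end{proposition}
\begin{proof}
Set $\nu\coloneqq\ell^{3d+1}/\gamma$, so that $N/\gamma\leq\nu$ and $\log\nu\leq C\log\ell$. We identify points with their indices. By Lemma~\ref{lem:count}, Lemma~\ref{lem:spec} applies to $X$ and to its subsets. We split the proof into three steps.

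\emph{Step 1.} We show that there is $C_2\geq1$, independent of $C_*$, such that for every non-empty $Y\subset X$
\begin{equation}\label{eq:rank}
G_Y\text{ has at least }|Y|/(C_2u)\text{ eigenvalues that are }\geq e^{-C_2u}.
\end{equation}
Let $Q\coloneqq(q_i(x_j)G(x_j,x_i))_{j,i\in Y}$ and $r\coloneqq\lceil|Y|/2\rceil$. The matrix $L_Y\circ G_Y$ is unit lower triangular with entries of modulus at most $\gamma^{-1}$. By Lemma~\ref{lem:count} its $r$-th singular value is at least $1/\nu$. Its distance from $Q$ in the spectral norm is at most $\nu e^{-u}$, so $\sigma_r(Q)\geq1/(2\nu)$.

Any column $v$ of $G_Y$ satisfies $vv^T\preceq G_Y$, because $G_Y$ has unit diagonal. Hence \eqref{eq:basic}, the Schur product theorem and \eqref{eq:spec2} give
\[
QQ^T\preceq\nu e^{2\ell}A_Y\circ G_Y\preceq\nu e^{(2+C_1)\ell}G_Y^{\circ h}+\nu e^{-2\ell}I .
\]
It follows that $\lambda_r(G_Y^{\circ h})\geq e^{-(3+C_1)\ell}$ for large $\ell$. With $\theta\coloneqq e^{(4+C_1)\ell/h}$, Lemma~\ref{lem:det} and $h^{d+1}\leq\ell$ now yield
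\[
\log\det(I+\theta G_Y)\geq h^{-(d+1)}\log\det\big(I+\theta^hG_Y^{\circ h}\big)\geq h^{-(d+1)}r\ell\geq|Y|/2 .
\]
Suppose that exactly $M$ eigenvalues of $G_Y$ are at least $1/(4\theta)$. All eigenvalues are at most $\nu$, so the left hand side is at most $M\log(1+\theta\nu)+|Y|/4$. Since $\log\theta\leq2(4+C_1)u$, this proves \eqref{eq:rank}.

\emph{Step 2.} Suppose that $\lmin(A_X)<e^{-2\ell-2\Psi}$, and let $\mu$ be a corresponding eigenvector with $\max_j|\mu_j|=1$. As $\Psi\leq\ell$ for large $\ell$, \eqref{eq:spec1} gives
\[
\mu^T(A_X\circ G_X)\mu\leq2\nu e^{C_1u-2\ell-2\Psi}.
\]
Write $G_X=FF^T$. The rows $F_j$ of $F$ are unit vectors. For each $i$, \eqref{eq:basic} and the Schur product theorem give
\[
\Big|\sum_jq_i(x_j)\mu_jF_j\Big|^2=\sum_{j,l}\mu_j\mu_l\,q_i(x_j)q_i(x_l)G(x_j,x_l)\leq e^{2\ell}\mu^T(A_X\circ G_X)\mu .
\]
Replacing $q_i(x_j)$ by $L_{ji}$ changes the sum on the left by a vector of length at most $\nu e^{-\Psi}$. Thus
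\begin{equation}\label{eq:null}
\Big|\sum_jL_{ji}\mu_jF_j\Big|\leq3\nu e^{C_1u-\Psi}\qquad\text{for all }i .
\end{equation}

\emph{Step 3.} Let $\Delta\coloneqq C_3u\log\ell$, where $C_3$ is chosen so that
\begin{equation}\label{eq:Delta}
e^{\Delta}>4\nu^{3/2+2C_2u}e^{C_2u}.
\end{equation}
We then fix $C_*$ so that $\Psi\geq C_1u+(1+\log_2\nu)\Delta$.

The sets $Y_m\coloneqq\{j:|\mu_j|\geq e^{-m\Delta}\}$, $m\in\N_0$, are nested and non-empty, and have at most $\nu$ elements. So there is $m\leq\log_2\nu$ with $|Y_{m+1}|\leq2|Y_m|$. Put $Y\coloneqq Y_m$ and $Z\coloneqq Y_{m+1}$, and let $W$ be the matrix with rows $\mu_jF_j$, $j\in Z$.

The right hand side of \eqref{eq:null} is at most $3\nu e^{-(m+1)\Delta}$. The terms with $j\notin Z$ contribute at most $\nu e^{-(m+1)\Delta}$ to the sum. Using \eqref{eq:null} for $i\in Z$, we obtain the bound
\begin{equation}\label{eq:upper}
\|L_Z^TW\|\leq4\nu^{3/2}e^{-(m+1)\Delta}
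\end{equation}
for the spectral norm.

On the other hand, let $M\coloneqq\lceil|Y|/(C_2u)\rceil$. Keeping only the rows of $W$ indexed by $Y$ and using \eqref{eq:rank}, we get
\[
\sigma_M(W)\geq e^{-m\Delta}\lambda_M(G_Y)^{1/2}\geq e^{-m\Delta-C_2u}.
\]
Since $|Z|/M\leq2C_2u$, Lemma~\ref{lem:count} gives $\sigma_{|Z|-M+1}(L_Z)\geq\nu^{-2C_2u}$. In $\R^{Z}$, the span of the first $M$ left singular vectors of $W$ meets the span of the first $|Z|-M+1$ right singular vectors of $L_Z^T$ nontrivially. Therefore
\[
\|L_Z^TW\|\geq\sigma_{|Z|-M+1}(L_Z)\,\sigma_M(W)\geq\nu^{-2C_2u}e^{-m\Delta-C_2u}.
\]
Together with \eqref{eq:upper}, this contradicts \eqref{eq:Delta}.
\end{proof}

\begin{remark}
Turning one null vector into many and then counting dimensions is reminiscent of arguments for amenable groups, see \cite{Elek}. The choice of a level set that does not double plays the role of the F\o lner condition.
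\end{remark}

From now on $\Psi$ is given by \eqref{eq:Psi}. We remove the restriction on $N$ by a localization of IMS type \cite{CFKS}.

\begin{theorem}\label{thm:stab}
For large $\ell$, every finite $(e^\ell,e^{-\Psi})$-triangular set $X\subset\R^d$ satisfies
\[
\lmin(A_X)\geq e^{-2\ell-4\Psi}.
\]
\end{theorem}
\begin{proof}
Let $\chi_z(x)\coloneqq(2s/\pi)^{d/4}e^{-s|x-z|^2}$, so that $\int\chi_z(x)\chi_z(y)\,dz=G(x,y)$. For a unit vector $\mu\in\R^X$ set $\mu^z\coloneqq(\chi_z(x)\mu_x)_{x\in X}$. With $|v|_A^2\coloneqq v^TA_Xv$ we then have
\[
\mu^T(A_X\circ G_X)\mu=\int|\mu^z|_A^2\,dz .
\]
Split $\mu^z=v^z+w^z$, where $v^z$ contains the entries with $|x-z|\leq\ell^2$.

By Lemma~\ref{lem:count}, $v^z$ is supported on at most $\ell^{3d+1}$ points, so Proposition~\ref{prop:small} applies to its support. Since $s\ell^4\geq\ell^{5/2}$, this gives
\[
\int|v^z|_A^2\,dz\geq e^{-2\ell-2\Psi}\int_{|y|\leq\ell^2}\chi_0(y)^2\,dy\geq\tfrac12e^{-2\ell-2\Psi}.
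\]
The entries of $A_X$ have modulus at most one, and each unit cube contains at most $C\ell^d$ points. Hence, by the Cauchy--Schwarz inequality,
\[
|w^z|_A^2\leq\Big(\sum_{|x-z|>\ell^2}\chi_z(x)\Big)\sum_x\chi_z(x)\mu_x^2\leq\ell^Ce^{-s\ell^4/2}\sum_x\chi_z(x)\mu_x^2 .
\]
As $\int\chi_z(x)\,dz\leq\ell^C$, we get $\int|w^z|_A^2\,dz\leq e^{-4\ell}$. Now $|\mu^z|_A^2\geq\frac12|v^z|_A^2-|w^z|_A^2$, and \eqref{eq:spec1} shows that
\[
e^{C_1u}\mu^TA_X\mu\geq\tfrac14e^{-2\ell-2\Psi}-2e^{-4\ell}.
\]
Since $C_1u\leq\Psi=o(\ell)$, this implies the claim for large $\ell$.
\end{proof}

\subsection{Convergence in terms of a $K$-functional}\label{sec:K}

To obtain constants that do not depend on $\Omega$, we measure perturbations in the norm
\[
\|v\|_\Omega^2\coloneqq\sum_{\text{unit cubes }U}\ \sup_{U\cap\Omega}|v|^2,
\]
where cubes that miss $\Omega$ are omitted. It dominates $\ninf{\cdot}$, and is equivalent to it with a constant that depends on the diameter of $\Omega$. We set
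\[
K(f,t)\coloneqq\inf_{g\in\calh}\big(\|f-g\|_\Omega+t\nh{g}\big).
\]

\begin{theorem}\label{thm:main}
Let $\ell$ be large and $t\coloneqq e^{-\ell}$. Let $\Omega\subset\R^d$ be bounded, and let $f:\Omega\to\R$ be bounded. Assume that a run of the weak $f$-greedy algorithm satisfies, for some $N\geq1$,
\begin{equation}\label{eq:hyp}
\ninf{r_i}>e^{5\Psi}K(f,t),\qquad0\leq i<N.
\end{equation}
Then the following hold, with constants independent of $\Omega$ and $f$.
\begin{enumerate}
\item Each unit cube contains at most $C\ell^d$ points of $X_N$.
\item We have $\lmin(A_{X_N})\geq t^2e^{-4\Psi}$ and $t\nh{I_{X_N}f}\leq e^{3\Psi}K(f,t)$.
\item If $d_n(\Omega)\leq t$ and $1\leq n\leq\ell^{d+1}$, then $N\leq(1+1/u)\,n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $K\coloneqq K(f,t)$. We have $K\geq t\ninf{f}>0$, so there is $g\in\calh$ with $\|f-g\|_\Omega+t\nh{g}\leq2K$. For $1\leq i,j\leq N$ define
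\[
a_i\coloneqq r_{i-1}(x_i),\qquad L_{ji}\coloneqq\frac{r_{i-1}(x_j)}{a_i},\qquad q_i\coloneqq\frac{g-I_{X_{i-1}}f}{a_i}\in\calh .
\]
By the interpolation conditions and \eqref{eq:greedy}, $L$ is unit lower triangular with entries of modulus at most $\gamma^{-1}$. By \eqref{eq:hyp} we have $|a_i|\geq\gamma e^{5\Psi}K$, and so
\[
|q_i(x_j)-L_{ji}|=\frac{|(f-g)(x_j)|}{|a_i|}\leq\frac{2}{\gamma e^{5\Psi}}\leq e^{-\Psi}.
\]

We prove by induction that $t\nh{I_{X_j}f}\leq e^{3\Psi}K$ for $0\leq j\leq N$. The case $j=0$ is trivial. If the bound holds for all indices smaller than $j$, then
\[
\nh{q_i}\leq\frac{2+e^{3\Psi}}{t\gamma e^{5\Psi}}\leq e^{\ell-\Psi},\qquad1\leq i\leq j .
\]
Thus $X_j$ is $(e^{\ell-\Psi},e^{-\Psi})$-triangular. By Lemma~\ref{lem:count} it has at most $C\ell^d$ points in each unit cube, and by Theorem~\ref{thm:stab} we have $\lmin(A_{X_j})\geq t^2e^{-4\Psi}$. It follows from \eqref{eq:basic} that
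\[
t\nh{I_{X_j}f}\leq t\nh{g}+t\,\lmin(A_{X_j})^{-1/2}\,|(f-g)_{X_j}|\leq2K+e^{2\Psi}(C\ell^d)^{1/2}\,2K\leq e^{3\Psi}K .
\]
This closes the induction. The case $j=N$ gives parts 1 and 2.

If part 3 failed, we could apply Lemma~\ref{lem:count} to the first $N'\coloneqq\lfloor(1+1/u)n\rfloor+1\leq3\ell^{d+1}$ points. Since $n/(N'-n)\leq u$, this would give
\[
(N'/\gamma)^{-u}\leq N'\big(e^{-\Psi}+e^{\ell-\Psi}t\big)=2N'e^{-\Psi}.
\]
This is false for large $\ell$, because $\Psi\geq u(\log\ell)^2$.
\end{proof}

On a fixed set we obtain the precise form of \eqref{eq:intro}.

\begin{corollary}\label{cor:K}
Let $\Omega$ be bounded. There are $C,t_0>0$, depending also on the diameter of $\Omega$, with the following property. Let $0<t\leq t_0$, $\ell\coloneqq\log(1/t)$ and $d_n(\Omega)\leq t$. Then every bounded $f$ satisfies
\[
e_{\lfloor(1+1/u)n\rfloor}(f)\leq\exp\!\big(C\ell^{d/(d+1)}(\log\ell)^2\big)\inf_{g\in\calh}\big(\ninf{f-g}+t\nh{g}\big).
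\]
\end{corollary}
\begin{proof}
We may take the smallest $n$ with $d_n(\Omega)\leq t$. Since $d_0(\Omega)=1$, Lemma~\ref{lem:count} gives $1\leq n\leq\ell^{d+1}$ for small $t$. By part 3 of Theorem~\ref{thm:main}, \eqref{eq:hyp} fails for $N=\lfloor(1+1/u)n\rfloor+1$. It remains to use the equivalence of $\|\cdot\|_\Omega$ and $\ninf{\cdot}$.
\end{proof}

\begin{remark}
The corollary covers noisy data. If $\nh{g}\leq1$ and $\ninf{f-g}\leq\delta$, the algorithm reaches the error $\delta^{1-o(1)}$ with $O(\log^d(1/\delta))$ points. By Theorem~\ref{thm:main}, the smallest eigenvalue of the kernel matrix stays above $\delta^{2+o(1)}$ until then.
\end{remark}

\subsection{Rates for analytic and finitely smooth targets}\label{sec:rates}

In this section the constants may depend on $\Omega$. We use two classical facts.
\begin{itemize}
\item If $f$ is real analytic near a compact subset of $\R^d$, then its best uniform polynomial approximation errors on this set decay geometrically in the degree (the Bernstein--Walsh--Siciak theorem, see \cite{Siciak}).
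\item If a polynomial of degree $m\geq1$ is bounded by one on a fixed cube, then the moduli of its coefficients sum to at most $C^m$.
\end{itemize}
We write $m_n\coloneqq(d!\,n)^{1/d}$.

\begin{corollary}\label{cor:gauss}
Let $k(x,y)=e^{-\alpha|x-y|^2}$ with $\alpha>0$, let $\Omega$ be bounded with non-empty interior, and let $\eta\in(0,1)$. There are $C,c,n_0>0$ such that, for $n\geq n_0$ and every bounded $f$,
\[
e_n(f)\leq\exp\!\big(Cn^{1/(d+1)}(\log n)^3\big)\,E_{\lfloor(1-\eta)m_n\rfloor}(f)+e^{-c\,m_n\log m_n}\ninf{f}.
\]
In particular \eqref{eq:intro2} holds, and $e_n(f)$ decays exponentially in $n^{1/d}$ for every $f$ that is real analytic near $\overline\Omega$.
\end{corollary}
\begin{proof}
Set $m\coloneqq\lfloor(1-\eta)m_n\rfloor$, $j\coloneqq\lfloor\eta m_n/4\rfloor$, $M\coloneqq m+3j$ and $w(x)\coloneqq e^{-\alpha|x|^2}$. The functions
\[
\big((2\alpha)^{|\beta|}/\beta!\big)^{1/2}\,w(x)x^\beta,\qquad\beta\in\N_0^d,
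\]
are an orthonormal basis of $\calh$ \cite{SHS}. Truncating the expansion at degree $M$ shows, for $n'\coloneqq\binom{M+d}{d}$, that
\[
d_{n'}(\Omega)\leq\sup_{x\in\Omega}\Big(\sum_{l>M}\frac{(2\alpha|x|^2)^l}{l!}\Big)^{1/2}\leq\Big(\frac{C^M}{M!}\Big)^{1/2}\eqqcolon t .
\]
Here $\ell=\log(1/t)$ is of order $m_n\log m_n$. Since $M\leq(1-\eta/4)m_n$, we have $(1+1/u)n'\leq n$ for large $n$.

We approximate $f$ by $w$ times a polynomial, as is done for instance in \cite{LinReimherr}. Let $P$ be a best approximation of degree $m$, so that $\ninf{P}\leq2\ninf{f}$. Set $S(x)\coloneqq\sum_{l\leq j}(\alpha|x|^2)^l/l!$ and $g\coloneqq wSP$. We have $\ninf{1-wS}\leq C^j/j!$. The polynomial $SP$ has degree at most $M-j$, and the moduli of its coefficients sum to at most $C^M\ninf{f}$. Hence
\[
\ninf{f-g}\leq E_m(f)+\frac{2C^j}{j!}\ninf{f},\qquad
t\nh{g}\leq C^M\sqrt{\frac{(M-j)!}{M!}}\ninf{f}\leq\frac{C^M}{\sqrt{j!}}\ninf{f}.
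\]
Both multiples of $\ninf{f}$ are at most $e^{-c\,m_n\log m_n}\ninf{f}$. The logarithm of the factor in Corollary~\ref{cor:K} is at most $Cn^{1/(d+1)}(\log n)^3=o(m_n)$. This proves the estimate, and \eqref{eq:intro2} follows by letting $\eta\to0$.
\end{proof}

The estimate reaches beyond analytic functions. If $E_m(f)\leq Ce^{-cm^r}$ with $d/(d+1)<r<1$, then $e_n(f)\leq C'e^{-c'n^{r/d}}$. These Gevrey-type classes contain functions with compact support in the interior of $\Omega$.

Next we consider the inverse multiquadrics. We normalize the Fourier transform so that \eqref{eq:native} reads $\nh{q}^2=\int|\hat q|^2/\rho$.

\begin{corollary}\label{cor:imq}
Let $p=1$ in \eqref{eq:ass}, let $\Omega$ be bounded, and let $f$ be real analytic near $\overline\Omega$. Then $e_n(f)\leq Ce^{-cn^{1/d}}$, with $C,c>0$ depending also on $f$.
\end{corollary}
\begin{proof}
For small $\delta>0$, the map $S(x)\coloneqq(\sin\delta x_1,\dots,\sin\delta x_d)$ is an analytic diffeomorphism near $\overline\Omega$. Let $w(x)\coloneqq e^{-|x|^2}$. There are polynomials $P_m$ of degree at most $m$ that approximate $(f/w)\circ S^{-1}$ with error $Ce^{-cm}$ on a compact neighborhood of $S(\overline\Omega)$. Then $g_m\coloneqq w\cdot(P_m\circ S)$ satisfies $\ninf{f-g_m}\leq Ce^{-cm}$.

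The function $g_m$ is a combination of functions $w(x)e^{i\xi\cdot x}$ with $|\xi|\leq\delta m$, and the moduli of the coefficients sum to at most $C^m$. The lower bound in \eqref{eq:ass} gives $\int|\hat w(\omega-\xi)|^2\rho(\omega)^{-1}d\omega\leq Ce^{C|\xi|}$. Hence $\nh{g_m}\leq e^{C'm}$ for $m\geq1$.

With $m\coloneqq\lfloor\ell/(2C')\rfloor$, the infimum in Corollary~\ref{cor:K} is at most $Ce^{-c\ell}$. By Lemma~\ref{lem:count}, we can apply that corollary with $\lfloor n/2\rfloor$ in place of $n$ and with $\ell$ a positive multiple of $n^{1/d}$.
\end{proof}

Since Theorem~\ref{thm:main} is uniform in $\Omega$, it is also uniform in the shape parameter of the kernel. This gives access to finite smoothness, with a scaling that does not depend on the smoothness of the target.

\begin{corollary}\label{cor:sob}
Let $\Omega$ be bounded and $\tau>d/2$. Given $n$, run the algorithm with the kernel $k(\alpha_nx,\alpha_ny)$, where $\alpha_n\coloneqq n^{1/d}/(\log n)^2$. There are $C,n_0$, depending also on $\tau$, such that for $n\geq n_0$ and $f\in W_2^\tau(\R^d)$
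\[
e_n(f)\leq\exp\!\big(C(\log n)^{d/(d+1)}(\log\log n)^2\big)\,n^{-\tau/d+1/2}\,\|f\|_{W_2^\tau(\R^d)}.
\]
\end{corollary}
\begin{proof}
Write $\alpha\coloneqq\alpha_n$. The run is equivalent to a run with the kernel $k$ on $\alpha\Omega$, for the target $F\coloneqq f(\cdot/\alpha)$. Define $g$ by $\hat g\coloneqq\hat F\,1_{\{|\omega|\leq1\}}$. By \eqref{eq:ass},
\[
\nh{g}\leq C\|F\|_{L_2}=C\alpha^{d/2}\|f\|_{L_2}.
\]
The Sobolev embedding on each unit cube, summed over the cubes, gives
\[
\|F-g\|_{\alpha\Omega}\leq C\|F-g\|_{W_2^\tau(\R^d)}\leq C\alpha^{d/2-\tau}\|f\|_{W_2^\tau(\R^d)},
\]
where the last step uses that $F-g$ has no frequencies in the unit ball. With $t\coloneqq\alpha^{-\tau}$ we thus have $K(F,t)\leq C\alpha^{d/2-\tau}\|f\|_{W_2^\tau(\R^d)}$.

The set $\alpha\Omega$ meets at most $C\alpha^d$ unit cubes. By part 1 of Theorem~\ref{thm:main}, \eqref{eq:hyp} can only hold if $N\leq C\alpha^d(\log\alpha)^d$, which is less than $n$ for large $n$. Hence $e_n(f)\leq e^{5\Psi}K(F,t)$ with $\ell=\tau\log\alpha$, and the claim follows.
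\end{proof}

On a Lipschitz domain, $n^{-\tau/d+1/2}$ is the order of the best linear method for $W_2^\tau$ in the uniform norm (see \cite{Steinwart}). The corollary attains it up to a factor $n^{o(1)}$, for all $\tau$ at once. It does not give the additional factor $n^{-1/2}$ that is proved in \cite{SWH} for a kernel of the matching order.

\section{Discussion of the results and of their optimality}\label{sec:disc}

We examine first the rates (Section~\ref{sec:optrate}) and then the stability estimate (Section~\ref{sec:optstab}). Section~\ref{sec:example} shows that some assumption like \eqref{eq:ass} is needed, and lists what we have not proved.

\subsection{Comparison with optimal linear and nonlinear approximation}\label{sec:optrate}

Let $k$ be a Gaussian, and let $\Omega$ be bounded with non-empty interior. For $R>1$ consider the class of all $f$ with $\ninf{f}\leq1$ and $E_m(f)\leq R^{-m}$ for all $m$. Corollary~\ref{cor:gauss} gives $e_n(f)\leq R^{-(1-o(1))m_n}$, uniformly on this class.

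For $m\coloneqq\lceil m_n\rceil$, the class contains the ball of radius $R^{-m}$ in the space of polynomials of degree at most $m$. This space has dimension larger than $n$. By Borsuk's theorem (see \cite{DHM}), every $n$-dimensional linear space, and every method that encodes $f$ continuously by $n$ real numbers, has worst-case error at least $R^{-m}$ on the class. So none of them has a better exponent than $f$-greedy.

The paper \cite{SWH} also asks how $f$-greedy compares with interpolation at points that are optimal for the given target. Such a choice need not be continuous in $f$, so a different argument is required. We allow even free coefficients, and let $\Sigma_n(f)\leq e_n(f)$ be the distance in $\ninf{\cdot}$ from $f$ to the linear combinations of $n$ translates $k(\cdot,y)$ with $y\in\Omega$.

\begin{proposition}\label{prop:opt}
Let $k(x,y)=e^{-\alpha|x-y|^2}$, and let $\Omega$ be bounded with non-empty interior.
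\begin{enumerate}
\item There is $f$, real analytic near $\overline\Omega$, with $\Sigma_n(f)\geq e^{-Cn^{1/d}}$ for all $n\geq1$.
\item If $\Omega=[-1,1]$, then every continuous $f$ satisfies
\[
\limsup_{n\to\infty}e_n(f)^{1/n}=\limsup_{n\to\infty}\Sigma_n(f)^{1/n}=\limsup_{m\to\infty}E_m(f)^{1/m}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Let $w(x)\coloneqq e^{-\alpha|x|^2}$. A combination of $n$ translates has the form $wV$, where $V(x)=\sum_{j\leq n}c_je^{2\alpha y_j\cdot x}$.

1. After a translation we have $[0,2\delta]^d\subset\Omega$ and $\overline\Omega\subset(-z,\infty)^d$ for some $\delta,z>0$. Take $f(x)\coloneqq w(x)\prod_l(z+x_l)^{-1}$ and $m\coloneqq\lfloor n^{1/d}\rfloor+1$. Let $x,x'$ run over the grid $\{\delta/m,2\delta/m,\dots,\delta\}^d$.

The matrix $(V(x+x'))$ has rank at most $n<m^d$. The matrix $((f/w)(x+x'))$ is the $d$-th Kronecker power of the Cauchy matrix $(1/(v_i+v_j))_{i,j\leq m}$, where $v_i\coloneqq z/2+i\delta/m$. The entries of the inverse of this Cauchy matrix have modulus
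\[
\frac{\prod_l(v_i+v_l)(v_j+v_l)}{(v_i+v_j)\prod_{l\neq i}|v_i-v_l|\prod_{l\neq j}|v_j-v_l|}\leq e^{Cm},
\]
because $\prod_{l\neq i}|v_i-v_l|=(\delta/m)^{m-1}(i-1)!\,(m-i)!\geq e^{-Cm}$. So the Kronecker power has spectral distance at least $e^{-Cm}$ from the singular matrices. It follows that $\ninf{f/w-V}\geq m^{-d}e^{-Cm}$, which gives the claim.

2. Let $\mathcal M(r)\coloneqq\max_{|z|\leq r}|V(z)|$, where $z\in\C$. The exponents of $V$ have modulus at most $2\alpha$, so Tijdeman's inequality \cite{Tijdeman} gives
\[
\mathcal M(r')\leq n\,(r'/r)^{n-1}e^{2\alpha(r+r')}\mathcal M(r),\qquad r'\geq r>0 .
\]
The two-constants theorem gives $\mathcal M(2)\leq\ninf{V}^\vartheta\mathcal M(4)^{1-\vartheta}$ with an absolute $\vartheta\in(0,1)$. Combining the two estimates, we get first $\mathcal M(2)\leq C^n\ninf{V}$, and then $\mathcal M(n)\leq(Cn)^n\ninf{V}$ for $n\geq2$.

Fix $\eta>0$. By Cauchy's estimate, the Taylor polynomial of $V$ of degree $\lfloor(1+\eta)n\rfloor$ has error at most $C^nn^{-\eta n}\ninf{V}$ on $\Omega$. We multiply it by the Taylor polynomial of $w$ of degree $\lfloor\eta n\rfloor$. In the definition of $\Sigma_n(f)$ we may assume $\ninf{wV}\leq2\ninf{f}$. So, for large $n$,
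\[
E_{\lfloor(1+2\eta)n\rfloor}(f)\leq\Sigma_n(f)+e^{-cn\log n}\ninf{f}.
\]
Letting $\eta\to0$, we get $\limsup E_m(f)^{1/m}\leq\limsup\Sigma_n(f)^{1/n}$. The inequalities $\Sigma_n(f)\leq e_n(f)$ and \eqref{eq:intro2} complete the proof.
\end{proof}

Thus no selection of points improves on the order $n^{1/d}$ in the exponent for all analytic targets. On an interval, $f$-greedy has for each single target the same exponential rate as optimal adaptive interpolation.

\subsection{Optimality of the stability estimate}\label{sec:optstab}

The exponent $d/(d+1)$ in Theorem~\ref{thm:stab} cannot be lowered.

\begin{proposition}
Let $k(x,y)=e^{-|x-y|^2/2}$ and $\gamma<1$. There is $c>0$ such that, for arbitrarily large $\ell$, some $(e^\ell,0)$-triangular set $X$ has $\lmin(A_X)\leq\exp(-2\ell-c\,\ell^{d/(d+1)})$.
\end{proposition}
\begin{proof}
Let $\Lambda$ be large, and let $X\coloneqq\Lambda^{-1/2}\{1,\dots,J\}^d$ be ordered lexicographically. By Poisson summation, $A_X$ is a multilevel Toeplitz matrix with symbol
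\[
S(\xi)=(2\pi\Lambda)^{d/2}\sum_{m\in\Z^d}e^{-\Lambda|\xi+2\pi m|^2/2},\qquad\xi\in[-\pi,\pi]^d .
\]
The value $S_*\coloneqq S(\pi,\dots,\pi)$ is comparable to $\Lambda^{d/2}e^{-\Lambda d\pi^2/2}$. Keeping only the term $m=0$, we get
\[
S(\xi)\geq C^{-1}S_*\exp\Big(\Lambda\sum_l(\pi-|\xi_l|)\Big).
\]
Set $v\coloneqq c'\Lambda^{d/(d+1)}$, $T^2\coloneqq e^{-v}/S_*$ and $\tilde S\coloneqq\min(1,T^2S)$. The last estimate shows that the mean of $-\log\tilde S$ is at most $C(1+v)^{d+1}\Lambda^{-d}$. This is at most $2\log(1/\gamma)$ if $c'$ is small and $\Lambda$ is large.

Let $B$ be the Toeplitz matrix on $X$ with symbol $\tilde S$, so that $B\preceq I$ and $B\preceq T^2A_X$. Write $B=LDL^T$ with $L$ unit lower triangular and $D$ diagonal. Then $D_{ii}$ is the variance of the error of linear prediction from the preceding points of $X$, for a stationary field with spectral density $\tilde S$. By the theorem of Helson and Lowdenslager \cite{HL}, the prediction error from the whole lexicographic past has variance equal to the geometric mean of $\tilde S$. Hence $D_{ii}\geq\gamma^2$.

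Each column $L_i$ of $L$ therefore satisfies $\gamma^2L_iL_i^T\preceq B$. This gives $|L_{ji}|\leq\gamma^{-1}$ and $L_i^TA_X^{-1}L_i\leq T^2/\gamma^2$. By \eqref{eq:basic}, the interpolants of the columns show that $X$ is $(e^\ell,0)$-triangular with $e^\ell\coloneqq T/\gamma$. Here $\ell$ is comparable to $\Lambda$. Finally, as $J\to\infty$,
\[
\lmin(A_X)\to\min S\leq S_*=\gamma^{-2}e^{-2\ell-v}.\qedhere
\]
\end{proof}

\subsection{A limiting case and open questions}\label{sec:example}

Corollary~\ref{cor:K} does not follow from the decay of the widths alone. On $\Omega\coloneqq\N$, let $\psi_i(j)$ be $0$ for $j<i$, $1$ for $j=i$, and $-1/2$ for $j>i$. The strictly positive definite kernel $\sum_i9^{-i}\psi_i(x)\psi_i(y)$ has widths $d_n\leq3^{-n}$. The function $g\coloneqq\sum_i4^{-i}\psi_i$ has native norm less than $2$.

Take $f\coloneqq g+\delta$ with a constant $\delta>0$. If $X_n=\{1,\dots,n\}$, the interpolant lies in the span of $\psi_1,\dots,\psi_n$, and
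\[
r_n(j)=\sum_{i>n}4^{-i}\psi_i(j)+(3/2)^n\delta,\qquad j>n .
\]
The modulus of $r_n$ is largest at $j=n+1$, so $f$-greedy with $\gamma=1$ selects exactly these sets. For all $n$ we then have
\[
\ninf{r_n}=4^{-n-1}+(3/2)^n\delta\geq\tfrac14\,\delta^{\log4/\log6}.
\]
The infimum in Corollary~\ref{cor:K} with $t=\delta$ is at most $3\delta$. So for this kernel the algorithm loses a fixed power of $t$, however long it runs.

We have not settled the following questions. First, with a fixed Gaussian our estimate gives convergence only if $E_m(f)$ decays somewhat faster than $\exp(-m^{d/(d+1)})$. We do not know whether $e_n(f)\to0$ for every $f\in C^\infty$. Section~\ref{sec:optstab} shows that a proof would have to use more than the triangular structure, but it does not show that $f$-greedy actually produces such sets. Second, our bounds concern the best of the first $n$ iterates, as do those of \cite{WSH23,SWH}, and they do not control every iterate. Third, the rules that combine the residual with the power function are not covered, since they do not bound the entries of $L$.

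\appendix
\section{Additional proofs}\label{sec:app}

The second condition in \eqref{eq:ass} implies
\begin{equation}\label{eq:tail}
\int_{|\omega|\geq r}\rho(\omega)\,d\omega\leq Ce^{-ar^p/2},\qquad r\geq0 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:count}, part 1]
By translation invariance we may assume that $\Omega$ lies in the ball of radius $r>0$ about the origin. Let $\nh{q}\leq1$ and $m\in\N$. We restrict the integral in \eqref{eq:native} to $|\omega|\leq m/(e^2r)$. By \eqref{eq:tail} and the Cauchy--Schwarz inequality, the error is at most $Ce^{-cm}$.

In the remaining integral we replace $e^{i\omega\cdot x}$ by its Taylor polynomial of degree $m-1$. This costs at most $(m/e^2)^m/m!\leq e^{-m}$. The real part of the result lies in a fixed polynomial space of dimension at most $m^d$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spec}]
The kernel $G$ has spectral density $g_s(\xi)\coloneqq(2\pi s)^{-d/2}e^{-|\xi|^2/(2s)}$. The kernels $G^h$ and $kG$ have densities $g_{hs}$ and $\tilde\rho\coloneqq\rho*g_s$. For a kernel with density $\rho'$, the quadratic form of its matrix on $X$ is
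\[
\mu\mapsto\int\Big|\sum_x\mu_xe^{i\omega\cdot x}\Big|^2\rho'(\omega)\,d\omega.
\]
So it suffices to compare densities. Let $c_1\coloneqq\min(a2^{-p-1},1/8)$, $\kappa\coloneqq6/c_1$ and $R\coloneqq\kappa\ell^{1/p}$.

\emph{High frequencies.} Let $|\omega|=v\ell^{1/p}$ with $v\geq\kappa$. Then $|\omega|^p\geq v\ell$, $|\omega|^2/s\geq v\ell$ and $|\omega|\leq v\ell$. We split the convolution $\int\rho(\eta)g_s(\omega-\eta)\,d\eta$ at $|\eta|=|\omega|/2$ and use \eqref{eq:tail}. For large $\ell$ this gives
\[
\tilde\rho(\omega)\leq(2\pi s)^{-d/2}\big(Ce^{-a2^{-p-1}|\omega|^p}+e^{-|\omega|^2/(8s)}\big)\leq C\ell^de^{-c_1v\ell}\leq e^{-5\ell}\prod_{l=1}^d\frac1{\pi(1+\omega_l^2)} .
\]
The product is the density of the kernel $\exp(-\sum_l|x_l-y_l|)$. The matrix of this kernel on $X$ has row sums at most $C\ell^{d+1}\leq e^\ell$. Hence the frequencies $|\omega|\geq R$ contribute at most $e^{-4\ell}I$ to $A_X\circ G_X$.

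\emph{Low frequencies.} Let $|\omega|\leq R$. We have $\tilde\rho\leq(2\pi s)^{-d/2}$ and $R^2/(hs)=\kappa^2\ell$, so
\[
\tilde\rho(\omega)\leq h^{d/2}e^{\kappa^2\ell/2}g_{hs}(\omega)\leq e^{C_1\ell}g_{hs}(\omega).
\]
This proves \eqref{eq:spec2}.

Now let $\lambda\coloneqq apR^{p-1}$, and note that $\lambda^2s=a^2p^2\kappa^{2p-2}\ell/h\leq Cu$. By convexity,
\[
a|\omega-\xi|^p\geq a|\omega|^p-\lambda|\xi|\qquad\text{for all }\xi .
\]
Using the second condition in \eqref{eq:ass}, and then $\lambda|\xi|\leq\lambda^2s+|\xi|^2/(4s)$, we obtain
\begin{align*}
\tilde\rho(\omega)&\leq C\sup_\xi\,(1+|\omega-\xi|)^be^{-a|\omega-\xi|^p}g_s(\xi)\\
&\leq C(1+R)^bs^{-d/2}e^{-a|\omega|^p}e^{\lambda^2s}\sup_\xi\,(1+|\xi|)^be^{-|\xi|^2/(4s)}
\leq\ell^Ce^{Cu}e^{-a|\omega|^p}.
\end{align*}
By the first condition in \eqref{eq:ass}, this is at most $e^{C_1u}\rho(\omega)$ for a suitable $C_1$. This proves \eqref{eq:spec1}.
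\end{proof}

\end{document}
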